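# Ramsey expansions of metrically homogeneous graphs via the Helly property of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda, Bradley-Williams, Hubička, Karamanlis, Kompatscher, Konečný and Pawliuk determined the Ramsey expansions of the metrically homogeneous graphs in Cherlin's catalogue. Their proof rests on a long analysis of a "magic completion algorithm". We give a short proof of the full theorem without that algorithm. We arrange the distances in a tree so that the possible third sides of any triangle form a subtree. Missing distances can then be filled in one at a time, in any order, by the Helly property. The same tree yields their companion theorems on coherent EPPA and stationary independence.

## 1. Introduction

A connected graph is *metrically homogeneous* if every isometry between finite subsets of its path metric space extends to an automorphism. Throughout, $\Gamma$ is the metric space of a countably infinite graph from Cherlin's catalogue [3], and $\operatorname{Age}(\Gamma)$ is the class of its finite subspaces up to isometry. As in [2], the diameter $\delta$ satisfies $3\le\delta\le\infty$.

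The *tree-like* graph $T_{m,n}$, for $2\le m,n\le\infty$, has cliques of size $n$ as its blocks, with each vertex in $m$ blocks. If $\Gamma$ is bipartite, we call its two classes *sides*. We call $\Gamma$ *antipodal* if every point $x$ has a unique point $x^*$ at distance $\delta$. In that case a subspace is *closed* if it is closed under $*$. A *pode* of a closed space is a subset containing exactly one point of each pair $\{x,x^*\}$.

Suppose $\Gamma$ is not tree-like. Let $\mathcal A$ be $\operatorname{Age}(\Gamma)$, restricted to closed spaces in the antipodal case. Let $\mathcal A^+$ consist of the following expansions of members of $\mathcal A$.

- If $\Gamma$ is neither bipartite nor antipodal, add any linear order.
- If $\Gamma$ is bipartite and not antipodal, add a predicate $P$ naming one side and a linear order in which $P$ comes first.
- If $\Gamma$ is antipodal, choose a pode $X$ and add a linear order in which $X$ precedes $X^*$ and $*$ is increasing on $X$. If $\Gamma$ is bipartite and $\delta$ is odd, $X$ must be a side. If $\Gamma$ is bipartite and $\delta$ is even, also add $P$, with $P\cap X$ first in $X$.

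A class is *Ramsey* if for all members $A,B$ and every $k$ there is a member $D$ such that every $k$-colouring of the copies of $A$ in $D$ is constant inside some copy of $B$. An expansion of a class is *precompact* if each member has finitely many expansions. It has the *expansion property* if for every $A$ there is $B$ such that every expansion of $A$ embeds in every expansion of $B$.

**Theorem 1** ([2, Theorem 1.1]). *If $\Gamma$ is tree-like, then $\operatorname{Age}(\Gamma)$ has no (hereditary) precompact Ramsey expansion. Otherwise the precompact expansion $\mathcal A^+$ is Ramsey and has the expansion property.*

### Previous work

The difficulty is to show that a partial metric space can be completed within the class whenever its small pieces can.

In [2, §4] this is done by an algorithm that inserts distances in a carefully chosen order. Its analysis needs lemmas on time consistency, completeness, optimality and parity, and then five more lemmas excluding the various forbidden triangles. Running the algorithm backwards bounds the obstructions by $3\cdot2^\delta$ vertices. The bipartite case needs a second algorithm with its own analysis [2, §6].

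Coulson [4] independently treated a large family of these classes, and Sokić [14] a class of diameter 3. Konečný [9] gave an exposition of the primitive case. The later treatment by semigroup-valued metric spaces [10] and the explicit list of forbidden cycles [6] both rely on the correctness of the algorithm. I know of no earlier proof of Theorem 1 that avoids it.

### What is new

The new ingredient is a tree on the set of distances (§3). All its properties are checked on single triangles. It gives a short completion theorem (§4), with obstructing cycles of length less than $3\delta$. This one theorem covers the primitive, bipartite, antipodal and Henson cases.

Theorem 1 is deduced in §5, where the reductions for antipodal spaces and infinite diameter follow [2]. Section 6, which is not needed for Theorem 1, proves the other two main results of [2].

The Helly property of subtrees is a known tool in constraint satisfaction; see Zhang and Yap [17], Zhang and Freuder [16], and Kong, Li, Li and Long [12]. Our point is that Cherlin's constraints are tree-preserving in the sense of [12].

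Apart from the description of the catalogue, Theorem 1 uses only the general Ramsey theorems quoted in §5, which [2] also uses. No lemma of [2] is used.

## 2. The catalogue

This section recalls the catalogue from [3]; see also [2, §3]. Assume that $\Gamma$ is not tree-like.

**Finite diameter.** There are parameters $K_1,K_2,C_0,C_1$, where $C_0>2\delta$ is even and $C_1>2\delta$ is odd. A triple $(a,b,c)\in\{0,\dots,\delta\}^3$ with perimeter $p=a+b+c$ is *allowed* if it satisfies the triangle inequalities and

- $p<C_0$, if $p$ is even;
- $p<C_1$ and $2K_1<p<2K_2+2\min(a,b,c)$, if $p$ is odd.

Put $C=\min(C_0,C_1)$ and $C'=\max(C_0,C_1)$. In the bipartite case, $K_1=\infty$ and no odd perimeter is allowed. Otherwise $1\le K_1\le K_2\le\delta$ and one of the following holds.

**(II)** $C=2K_1+2K_2+1$, $K_1+K_2\ge\delta$ and $K_1+2K_2<2\delta$. If $C'>C+1$, then $K_1=K_2$ and $3K_2=2\delta-1$.

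**(III)** $C>2\delta+K_1$, $K_1+2K_2\ge2\delta-1$ and $3K_2\ge2\delta$. If $K_1+2K_2=2\delta-1$, then $C\ge2\delta+K_1+2$. If $C'>C+1$, then $C\ge2\delta+K_2$.

In both cases $2K_2\ge\delta$, and $C'>C+1$ implies $C\ge2\delta+K_2$.

The antipodal cases are the bipartite case with $C_0=2\delta+2$, and case (II) with $C=2\delta+1$. In the latter, $K_1+K_2=\delta$ and $C'=C+1$. In both, all perimeters are at most $2\delta$, so
$$d(x^*,y)=\delta-d(x,y).$$

Put $\lambda=\delta-1$ if $\Gamma$ is antipodal and $\lambda=\delta$ otherwise. We call $1,\dots,\lambda$ the *labels*.

The class $\operatorname{Age}(\Gamma)$ consists of the finite spaces whose triangles are all allowed and which omit a given, possibly empty, set of *Henson constraints*. A Henson constraint has at least four points, all its triangles are allowed, and all its distances are $1$ or $\lambda$. If there are any, then:

- in case (III), $K_1<\delta$ and $C>2\delta+2$;
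- in the antipodal case, $\delta\ge4$ and one constraint is a clique, so $K_1=1$.

In particular, a triple is allowed exactly when it is realised by three points of $\Gamma$, not necessarily distinct.

**Infinite diameter.** Here $\operatorname{Age}(\Gamma)$ consists of the integer metric spaces with no triangle of odd perimeter below $2K_1$, where $1\le K_1\le\infty$, possibly omitting one clique. Bounding the distances by a large finite $\delta$ gives a non-antipodal class of the catalogue. (If $K_1<\infty$, take $K_2=\delta$, $C=3\delta+1$ and $C'=3\delta+2$. If $K_1=\infty$, take $C_0>3\delta$.)

The Ramsey and expansion properties pass to the increasing union of these classes. So from now on $\delta$ is finite unless stated otherwise.

## 3. A tree on the distances

For $a,b\in\{0,\dots,\delta\}$ put
$$F(a,b)=\{c:(a,b,c)\text{ is allowed}\}.$$
This set always contains $|a-b|$.

We define a forest $T$ on $\{0,\dots,\delta\}$. In the bipartite case, join each $x$ to $x+2$, so that $T$ consists of two paths. Otherwise put
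$$
L=\begin{cases}K_1&\text{in (II)},\\ \max(K_1,\,2\delta-2K_2)&\text{in (III)},\end{cases}
\qquad
U=\begin{cases}K_2&\text{if }C'=C+1,\\ \min(K_2,\,C-2\delta-1)&\text{otherwise.}\end{cases}
$$
Conditions (II) and (III) give the following facts.

1. $K_1\le L\le\min(K_1+1,K_2)$ and $K_2-1\le U\le K_2$.
2. In case (III), $2\delta+L<C$, and hence $L\le U$.
3. If $x\le U$ and $(a,b,x+1)$ is allowed, then $a+b+x<C$.

For Fact 3, either $C'=C+1$ and every allowed perimeter is below $C$, or $2\delta+U<C$.

The tree $T$ consists of the path $L-1,\ L,\ \dots,\ \min(U+1,\delta)$, called the *spine*, together with the edges
$$\{x,x+2\}\quad(0\le x\le L-2),\qquad\qquad\{x,x-2\}\quad(U+2\le x\le\delta).$$
A *subtree* means a nonempty connected set of vertices.

**Lemma 2.** *Every $F(a,b)$ is a subtree of $T$.*

*Proof.* Put $S=F(a,b)$, $s=a+b$ and $t=|a-b|$. A distance $c$ lies in $S$ exactly when $t\le c\le s$, the perimeter $s+c$ is below $C_0$ or $C_1$ according to its parity, and, if $s+c$ is odd,
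$$2K_1-s\le c,\qquad s-2K_2\le c,\qquad c\le2K_2-t.\tag{$*$}$$
So the elements of $S$ of each parity form a progression with difference 2. This settles the bipartite case. The other cases follow from two claims.

*Claim 1: elements of $S$ of the same parity are connected within $S$.*

Suppose $x-1,x+1\in S$ are not adjacent. Then $L\le x\le U$, and it suffices to show $x\in S$. We have $t\le x\le s$, and $s+x<C$ by Fact 3. Also $s+x\ge2x\ge2K_1$ and $t+x\le2x\le2K_2$. Finally, in case (III) we have $s-x\le2\delta-L\le2K_2$, and in case (II)
$$s-x=(s+x)-2x\le C-1-2K_1=2K_2.$$
Thus $(*)$ holds for $x$.

*Claim 2: if $S$ has elements of both parities, it contains an edge of the spine.*

Take the least $c\in S$ with $s+c$ odd. By minimality,
$$c-1=\max(t,\ 2K_1-s,\ s-2K_2).$$
From $2t<t+c<2K_2$ and $2s>s+c>2K_1$ we get $t<K_2$ and $s>K_1$. So the first two terms of the maximum are at most $K_2-1\le U$. In case (III), the third term is at most $L\le U$. In case (II), it is less than $K_1$, since
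$$2(s-2K_2)<s+c-2K_2\le C-1-2K_2=2K_1.$$
Hence $c-1\le U$.

If $c\ge L$, then $c-1\in S$ by Fact 3, and $\{c-1,c\}$ is a spine edge.

If $c<L$, then $L-1$ and $L$ satisfy all the lower bounds, because $c$ does. For the upper bounds, $L\le K_1+1\le s$ and $L\le K_2\le2K_2-t$. Moreover $s+L<C$: in case (III) this follows from Fact 2, and in case (II) from $s+L\le2K_2+c+L<2K_2+2K_1$. So $\{L-1,L\}\subseteq S$. ∎

**Lemma 3.** *There is $e\in\{1,2\}$ such that $(b,b,e)$ is allowed for every label $b$, and $(x,y,e)$ is allowed for every edge $xy$ of $T$.*

*Proof.* Suppose $\Gamma$ is not bipartite and $L=1$. Then $K_1=1$. In case (III) this forces $K_2=\delta$. In case (II) it forces $K_2=\delta-1$, and $\Gamma$ is antipodal. In both cases $K_2=\lambda$, $C>2\lambda+1$ and $U\ge\delta-1$. So $T$ is the path $0,1,\dots,\delta$, and $e=1$ works.

Otherwise take $e=2$. The triples $(x,x+2,2)$ are allowed. So are the triples $(b,b,2)$, because $C_0>2\lambda+2$; in case (III) this follows from Fact 2.

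For a spine edge $\{x,x+1\}$ we have $x\ge1$, $K_1-1\le x\le K_2$ and $K_2\ge L\ge2$. Hence
$$2K_1<2x+3<2K_2+2\min(x,2).$$
Also $2x+3\le2K_2+3<C$ in case (II), and $2x+3\le2\delta+1<C$ in case (III). So $(x,x+1,2)$ is allowed. ∎

New distances will be chosen from the set
$$N=\begin{cases}\{1,\dots,\lambda\}&\text{if there are no Henson constraints},\\ \{2,\dots,\lambda-1\}&\text{otherwise.}\end{cases}$$

**Lemma 4.** *The set $N$ meets each component of $T$ in a subtree, and it meets $F(a,b)$ for all labels $a,b$.*

*Proof.* In the bipartite case, a Henson constraint forces $\lambda=\delta$ to be even. So $N$ is an interval with at least two elements, and the first assertion follows. It is also clear when $L=1$, since $T$ is then the path $0,\dots,\delta$.

Let $L\ge2$. Then $U\ge2$, since $U<L$ occurs only in case (II) with $3K_2=2\delta-1$, where $K_2\ge3$. Also $L\in N$. Indeed, $L\le K_2\le\lambda$ always, and if there are Henson constraints then $\Gamma$ is not antipodal and $L<\delta$. So $N$ meets the spine in a path. Every other $x\in N$ is joined towards the spine to $x+2\le L$ or to $x-2\ge U$, which is again in $N$. This proves the first assertion.

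For the second, put $t=|a-b|$. Without Henson constraints, use $t$ if $t>0$ and $e$ if $t=0$.

With Henson constraints, $\lambda\ge3$ and $C_0>2\lambda+2$. Use $t$ if $t\ge2$, and $t+2$ otherwise. This works unless $\lambda=3$ and $t=1$. In that case $\Gamma$ is not bipartite, $K_1\le2\le K_2$ and $C>8$. So $(1,2,2)$ and $(2,3,2)$ are allowed, and we use $2$. ∎

The rest of the proof of Theorem 1 does not mention $K_1,K_2,C_0$ or $C_1$.

## 4. Completion

For a word $W=b_1\cdots b_k$ of labels, let $F(W)$ be the set of distances $d(p_0,p_k)$ over all sequences $p_0,\dots,p_k$ in $\Gamma$ with $d(p_{i-1},p_i)=b_i$. Write $F(S,b)=\bigcup_{x\in S}F(x,b)$. Homogeneity gives
$$F(Wb)=F(F(W),b).$$

The set $F(W)$ does not depend on the order of the letters. To exchange $b_i$ and $b_{i+1}$, replace $p_i$ by its image under an automorphism exchanging $p_{i-1}$ and $p_{i+1}$.

**Lemma 5.**

(a) *If $S$ is a subtree and $b$ is a label, then $F(S,b)$ is a subtree. Hence every $F(W)$ is a subtree.*

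(b) *If $W$ has at least two letters, then $F(W)$ meets $N$.*

(c) *If $W$ has at least $3\delta$ letters, then $F(W)$ is a whole component of $T$.*

*Proof.* Let $xy$ be an edge of $T$. By Lemma 3 and homogeneity, there are points $o,p,p',q$ with
$$d(o,p)=x,\quad d(o,p')=y,\quad d(p,p')=e,\quad d(q,p)=d(q,p')=b.$$
Then $d(o,q)\in F(x,b)\cap F(y,b)$. Together with Lemma 2, this proves (a).

It also shows that $F(Wbb)$ contains $F(W)$ and all its neighbours in $T$. A word with at least $3\delta$ letters contains $\delta$ disjoint pairs of equal letters, and each component of $T$ has diameter at most $\delta$. This proves (c).

Part (b) follows by induction from Lemma 4, since $N$ consists of labels. ∎

Let $\mathcal K$ be the class of spaces in $\operatorname{Age}(\Gamma)$ whose nonzero distances are labels. This is $\operatorname{Age}(\Gamma)$ itself, or the class of podes in the antipodal case.

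A *labelled graph* is a finite simple graph with a label on each edge. In the bipartite case it also comes with a division into two sides, and the edges with odd labels are exactly those joining different sides. For vertices $u,v$, let $T_{uv}$ be the component of $T$ whose parity is dictated by their sides. In the non-bipartite case put $T_{uv}=T$.

We identify a walk with its word of labels. A closed walk $W$ is *good* if $0\in F(W)$, that is, if it can be traced as a closed walk in $\Gamma$.

**Theorem 6.** *Let $G$ be a labelled graph in which all cycles with fewer than $3\delta$ edges are good and no complete subgraph is a Henson constraint. Then the missing edges can be added, with labels in $N$ and respecting the sides, so as to give a member of $\mathcal K$.*

*Proof.* By Lemma 5(c), all cycles are good; in the bipartite case, note that their label sums are even. It follows by induction on length that all closed walks are good. Indeed, those of length $0$ or $2$ are good, and a closed walk with a repeated vertex splits into two shorter ones, which can be traced from a common point of $\Gamma$.

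Let $uv$ be a non-edge, and consider the subtrees $F(W)\subseteq T_{uv}$ for all walks $W$ from $u$ to $v$. Any two of them meet, because one walk followed by the reverse of the other is good. Each meets the subtree $N\cap T_{uv}$, by Lemma 5(b). Pairwise intersecting subtrees of a finite tree have a common vertex (the Helly property). So $N$ contains an element $c$ of
$$S(u,v)=T_{uv}\cap\bigcap_W F(W).$$

Add the edge $uv$ with label $c$. Each new cycle consists of this edge and an old path $W$ with $c\in F(W)$, so it is good. Repeat until the graph is complete.

Now every triangle is good, which means allowed. No Henson constraint has appeared, since these use no distance from $N$. ∎

## 5. Proof of Theorem 1

A relational structure is *irreducible* if any two of its points lie in a common related tuple. A *$\mathcal C$-completion* of a structure $G$ is a homomorphism from $G$ to a member of $\mathcal C$ that is an embedding on every irreducible substructure.

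We use the theorem of Hubička and Nešetřil [8, §2.1.1], applied inside the Ramsey class of all finite ordered structures [1, 13].

**Theorem HN.** *Let $\mathcal C$ be a hereditary class of finite linearly ordered relational structures with strong amalgamation. Suppose there is $n$ such that a finite structure $G$ has a $\mathcal C$-completion whenever*

- *$G$ has a homomorphism to a linearly ordered structure,*
- *every irreducible substructure of $G$ lies in $\mathcal C$, and*
- *every substructure of $G$ with at most $n$ points has a $\mathcal C$-completion.*

*Then $\mathcal C$ is Ramsey.*

### The Ramsey property

Let $\mathcal K^+$ consist of the linearly ordered members of $\mathcal K$. In the bipartite case we also name a side $P$ and require it to come first.

Suppose that all irreducible substructures of $G$ lie in $\mathcal K^+$, that all cycles of $G$ with fewer than $3\delta$ edges are good, and that $<$ is acyclic on $G$. Then $G$ has an injective $\mathcal K^+$-completion. Indeed, Theorem 6 completes the distances. Since $<$ is acyclic and never puts a point outside $P$ before a point of $P$, it extends to a suitable linear order.

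This verifies the condition of Theorem HN with $n=3\delta$. It also gives strong amalgamation. Indeed, the free amalgam of two members of $\mathcal K^+$ has acyclic order, and its cycles are good because, by homogeneity, it has a label-preserving map to $\Gamma$.

Thus $\mathcal K^+$ is Ramsey. If $\Gamma$ is not antipodal, then $\mathcal A^+=\mathcal K^+$.

If $\Gamma$ is antipodal, the order determines the pode $X=\{x:x<x^*\}$. The structure on $X$ determines the structure on $X\cup X^*$, and embeddings between members of $\mathcal A^+$ correspond exactly to embeddings between their podes. These podes form the class $\mathcal K^+$, except in the bipartite case with odd $\delta$. There they are the members of $\mathcal K^+$ contained in $P$, and we restrict a Ramsey witness to $P$. So $\mathcal A^+$ is Ramsey in all cases.

### The expansion property

We use the standard argument of colouring pairs. If the language contains $P$, call the two sides *parts*; otherwise there is a single part. If $\Gamma$ is not antipodal, regard each space as its own pode. An expansion is then specified by the naming of the parts, the pode, and a linear order on the points (or antipodal pairs) of each part.

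Fix $A\in\mathcal A$. By amalgamation over the empty set, choose $D^+\in\mathcal A^+$ containing every expansion of $A$ and every member of $\mathcal A^+$ whose pode has three points. Applying the Ramsey property finitely many times gives $B^+\in\mathcal A^+$ with the following property. For every 2-colouring of the points and pairs of its pode, there is a copy of $D^+$ on which the colour depends only on the isomorphism type.

Let $B'$ be any expansion of the space underlying $B^+$. Colour a point of the old pode by whether it lies in the new pode. Colour a pair within one part of the old pode by whether the old and new orders agree on the corresponding points (or antipodal pairs). Take a copy of $D^+$ as above.

Within one part, the colour of a pair depends only on its distance $b$. That part contains points $x<z<y$ with $d(x,z)=d(z,y)=b$ and $d(x,y)=e$. By transitivity, the distances $b$ and $e$ have the same colour. So all pairs in the part have the same colour.

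On this copy, therefore, $B'$ arises from $D^+$ by a fixed combination of three operations: exchanging the names of the parts, replacing the pode by its antipode within a part, and reversing the order within a part. This combination permutes the expansions of $A$. Since $D^+$ contains them all, so does $B'$.

### Tree-like graphs

Fix a vertex $r$ of $T_{m,n}$ and put $h(x)=d(r,x)$. The neighbours $w$ of a vertex $y$ with $h(w)\le h(y)$ all lie in one block. Hence
$$d(x,y)=d(y,z)=1,\quad d(x,z)=2\quad\Longrightarrow\quad\max(h(x),h(z))>h(y).\tag{$\dagger$}$$
So along a geodesic, $h$ strictly decreases, stays level for at most one step, and then strictly increases. On a geodesic with $2k$ edges it therefore takes every value modulo $k+1$.

Suppose a precompact Ramsey expansion has $k$ one-point structures, and let $B^+$ expand such a geodesic. Applying the Ramsey property $k$ times gives a finite $D\subseteq\Gamma$ in which every $(k+1)$-colouring of points uses at most $k$ colours on some copy of the geodesic. The colouring $h\bmod(k+1)$ contradicts this. Theorem 1 is proved. ∎

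## 6. The companion theorems

### A canonical completion

We root each component of $T$ at a "magic distance" in the sense of [2]. In the non-bipartite case the root is $M=\max(K_1,\lceil\delta/2\rceil)$. In the bipartite case the roots are $\lfloor\delta/2\rfloor$ and $\lfloor\delta/2\rfloor+1$. The roots lie in $N$, and they satisfy:

**(R)** If $r$ is a root and $b$ is a label, then $F(r,b)$ contains a root.

Indeed, $(M,M,b)$ is metric, and it satisfies $(*)$ because $K_1\le M\le K_2$. Its perimeter is at most $\max(\delta+1+\lambda,\ 2K_1+\delta)<C$. In the bipartite case, choose the root $r'$ with $r+r'+b$ even. This triple is metric and has perimeter at most $\delta+2+\lambda<C_0$.

Write $\operatorname{top}S$ for the vertex of a subtree $S$ nearest the root. The top of a nonempty intersection of subtrees is the one among their tops that is farthest from the root.

**Proposition 7.** *In Theorem 6 one may give every non-edge $uv$ the label $\operatorname{top}S(u,v)$, computed in $G$. This canonical completion is invariant under all automorphisms of $G$, including those that exchange the sides.*

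*Proof.* We first show that for a subtree $S$ and a label $b$,
$$\operatorname{top}F(S,b)=\operatorname{top}F(\operatorname{top}S,b).\tag{$\ddagger$}$$
Let $y=\operatorname{top}F(S,b)$, and let $Q$ be the path from $y$ to its root. The subtree $F(Q,b)$ meets $S$ and, by (R), contains a root. So it contains $\operatorname{top}S$. Thus $F(\operatorname{top}S,b)$ meets $Q$. Being a subset of $F(S,b)$, it can do so only at $y$. This proves $(\ddagger)$.

The label $c=\operatorname{top}S(u,v)$ lies in $N$, because the subtree $N\cap T_{uv}$ meets $S(u,v)$ and contains the root. So $c$ is a legal choice in the proof of Theorem 6. It remains to show that adding this edge changes no other $\operatorname{top}S(u',v')$.

If $c$ is a root, then by (R) every walk $W$ through the new edge has a root as $\operatorname{top}F(W)$. Otherwise $c=\operatorname{top}F(W_0)$ for an old walk $W_0$ from $u$ to $v$. By $(\ddagger)$ and reordering of letters, replacing the new edge by $W_0$ in a walk $W$ does not change $\operatorname{top}F(W)$. In both cases no new top other than a root appears. ∎

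Call an antipodal $\Gamma$ *balanced* if it is non-bipartite with $\delta$ even, or bipartite with $\delta$ odd. In that case the reflection $x\mapsto\delta-x$ preserves $T$ and its set of roots. Replacing one letter $b$ of $W$ by $\delta-b$ reflects $F(W)$: move that letter to the end and replace the last point by its antipode.

### Coherent EPPA

A class has *EPPA* if every member $A$ lies in a member $B$ such that each partial automorphism $f$ of $A$ extends to an automorphism $\hat f$ of $B$. The witness $B$ is *coherent* if one can arrange $\widehat{gf}=\hat g\hat f$ whenever the range of $f$ is the domain of $g$.

**Theorem 8** ([2, Theorem 1.2]). *If $\Gamma$ is tree-like, then $\operatorname{Age}(\Gamma)$ does not have EPPA. Otherwise it has coherent EPPA, after adding a predicate for a pode in the unbalanced antipodal cases.*

The predicate was later shown to be unnecessary [5, 11]; we do not reprove that.

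We use the following theorem of Hubička, Konečný and Nešetřil [7, Theorem 1.5]. It concerns a finite language of relations and unary functions, where morphisms may permute the symbols by a prescribed group. Here *irreducible* means not a free amalgam of proper substructures. A *homomorphism-embedding* is a homomorphism that is an embedding on irreducible substructures.

**Theorem HKN.** *Let $A\subseteq H$ be finite, and suppose that every partial automorphism of $A$ extends to an automorphism of $H$. Let $\mathcal F$ be a finite family of finite structures with no homomorphism-embedding to $H$. Then $A$ has a finite coherent witness $B$ that admits no homomorphism-embedding from a member of $\mathcal F$, and in which every irreducible substructure is sent into $A$ by some automorphism.*

*Proof of Theorem 8.* In the tree-like case, take a geodesic $x,y,z$. If $x\mapsto y\mapsto z$ extended to an isometry of a finite subspace, a point maximising $h$ on the orbit of $x$ would contradict $(\dagger)$. In the other cases we may assume $\delta<\infty$, as in §2.

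*The class $\mathcal K$.* Let $H$ be $\Gamma$ with one relation for each label and, in the bipartite case, two exchangeable predicates for the sides. Let $\mathcal F$ consist of all structures with at most $6\delta$ points and no homomorphism-embedding to $H$.

For $A\in\mathcal K$, the witness $B$ is a labelled graph whose short cycles are good and whose complete subgraphs embed in $A$. Its canonical completion is a coherent witness in $\mathcal K$. This settles the non-antipodal case.

*Antipodal spaces with a named pode.* We may assume that $A$ is closed, since the predicate and all partial automorphisms extend uniquely to closures. If $Y\in\mathcal K$ is a coherent witness for the pode of $A$, then $Y\cup Y^*$ is one for $A$.

*Balanced spaces.* Again let $A$ be closed. Add $*$ to the language, and define $H$, $\mathcal F$ and $B$ as before. Closures of points and of complete subgraphs of $B$ are irreducible. So $*$ is a fixed-point-free involution, and an edge $uv$ with label $b$ is accompanied by an edge $uv^*$ with label $\delta-b$.

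Choose a transversal $X$ of $*$ and complete it canonically. Extend the metric to $B$ by $d(x^*,y)=\delta-d(x,y)$.

Replacing $w\in X$ by $w^*$ changes an odd number of letters in walks with exactly one end at $w$, and an even number in all other walks. So it reflects each $S(u,w)$ and leaves the other sets $S(u,v)$ unchanged. The resulting metric on $B$ is therefore independent of $X$, and hence invariant under $\operatorname{Aut}(B)$. ∎

### Stationary independence

A *stationary independence relation* (SIR) [15] is an automorphism-invariant relation $A\perp_ZB$ on finite subsets of $\Gamma$, symmetric in $A$ and $B$, with three properties.

- *Monotonicity:* $A\perp_Z(B\cup D)$ implies $A\perp_ZB$ and $A\perp_{Z\cup B}D$.
- *Existence:* every $A$ has a copy $A'$ over $Z$ with $A'\perp_ZB$.
- *Stationarity:* the distances between such a copy $A'$ and $B$ are uniquely determined.

A *local* SIR is defined only for $Z\ne\emptyset$.

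**Theorem 9** ([2, Theorem 1.3 and §8.1]). *Let $3\le\delta\le\infty$. There is a local SIR on $\Gamma$ exactly when $\Gamma$ is neither unbalanced antipodal nor some $T_{m,n}$ with $m<\infty$ or $3<n<\infty$. There is a SIR exactly when, in addition, $\delta<\infty$ and $\Gamma$ is not bipartite.*

The restriction $\delta<\infty$ is omitted in [2, Theorem 1.3] but appears in §8.1 there.

*Proof.* **Constructions.** Let $\delta<\infty$, with $\Gamma$ non-antipodal or balanced. Declare $A\perp_ZB$ if
$$d(a,b)=\operatorname{top}\bigcap_{z\in Z}F\big(d(a,z),d(z,b)\big)\qquad\text{for all }a\in A,\ b\in B.$$
In the non-bipartite case we allow $Z=\emptyset$, and the intersection is then $T$. Invariance, symmetry and stationarity are immediate. Monotonicity holds because enlarging $Z$ shrinks the intersection while keeping $d(a,b)$ in it.

For existence, complete the free amalgam of $A\cup Z$ and $B\cup Z$ over $Z$ canonically, and embed the result in $\Gamma$ over $B\cup Z$. Every walk $W$ from $a$ to $b$ passes through some $z\in Z$. Since closed walks are good, $F(W)\supseteq F(d(a,z),d(z,b))$. So $S(a,b)$ is the displayed intersection. In the balanced case, the displayed condition is unchanged when any point is replaced by its antipode, so we apply this argument to podes that agree over $Z$.

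If $\delta=\infty$ and $\Gamma$ is not tree-like, use the condition $d(a,b)=\min_{z\in Z}(d(a,z)+d(z,b))$. Only existence needs proof. It follows from the finite case with a large $\delta$, where $\operatorname{top}F(x,y)=x+y$ whenever $x+y\le\delta/2$.

For $T_{\infty,n}$ with $n\in\{2,3,\infty\}$, work in the vertex–block incidence tree. Let $[Z]$ be the convex hull of $Z$, together with all vertices of its blocks if $n=3$. Declare $A\perp_ZB$ if every path from $A$ to $B$ meets $[Z]$. Invariance, symmetry and monotonicity are clear. Automorphisms fixing $Z$ pointwise fix $[Z]$ pointwise, which gives stationarity. At each node of $[Z]$, the branches leaving $[Z]$ are isomorphic, and there are none or infinitely many. So the branches meeting $A$ can be moved off $B$, which gives existence.

**Obstructions.** These are essentially the configurations of [2]. Suppose $b\perp_ZA$, and some automorphism preserves $Z$ setwise, preserves the function $z\mapsto d(b,z)$ on $Z$, and sends $a\in A$ to $a'\in A$. Then the axioms give $d(b,a)=d(b,a')$. By existence, we may take $b\perp_ZA$ in each case below.

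- *Bipartite.* Take $Z=\emptyset$ and $A$ an edge. Then $b$ is equidistant from its ends, which is impossible.
- *Infinite diameter.* Over $Z=\emptyset$, all independent pairs have the same distance $\rho$. So every finite $A$ would have diameter at most $2\rho$.
- *Antipodal, non-bipartite, $\delta$ odd.* Take $A=\{a,a^*\}$, let $Z$ be the middle edge of a geodesic from $a$ to $a^*$, and put $b$ at distance $K_1$ from both its ends. Then $d(b,a)=\delta/2$, which is not an integer.
- *Antipodal, bipartite, $\delta$ even.* Take $A=\{a,a^*\}$, let $Z$ be a midpoint of $a$ and $a^*$, and let $b$ be a neighbour of it. Then $d(b,a)=\delta/2$ gives an odd perimeter.
- *$T_{m,n}$ with $m<\infty$.* Take $Z=\{z\}$, let $A$ contain one neighbour of $z$ from each block at $z$, and let $b$ be a neighbour of $z$. Exactly one point of $A$ is within distance 1 of $b$.
- *$T_{m,n}$ with $3<n<\infty$.* Let $Z$ be an edge, $A$ the rest of its block, and $b$ adjacent to both points of $Z$. Then $b$ equals exactly one of the at least two points of $A$.

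The first two cases exclude a SIR, and the last four exclude a local SIR. ∎
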